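\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{thmstyle}{3pt}{}{\itshape}{}{\bfseries}{}{\newline}{}
\newtheoremstyle{defstyle}{3pt}{}{}{}{\bfseries}{}{\newline}{}
\theoremstyle{thmstyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{defstyle}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ve}{\varepsilon}
\newcommand{\oM}{\overline M}
\newcommand{\og}{\overline g}
\newcommand{\oG}{\overline G}
\newcommand{\oS}{\overline S}
\newcommand{\oc}{\overline c}
\newcommand{\oGam}{\overline\Gamma}
\newcommand{\oRic}{\overline{\mathrm{Ric}}}
\newcommand{\ko}{\mathring k}
\newcommand{\dmu}{\,\mathrm d\mu}
\newcommand{\dom}{\,\mathrm d\omega}
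\newcommand{\dd}{\mathrm d}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[The CMC-foliation by a single contraction]{The foliation of an isolated system by spheres with constant mean curvature via a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nerz proved that a three-dimensional asymptotically flat manifold with non-zero mass is uniquely foliated near infinity by CMC-spheres, and that these spheres are stable exactly if the mass is positive. We give a short proof under his assumptions, which control only the metric, its first derivatives, and the Ricci and scalar curvature. Each leaf is the limit of a Newton iteration with one explicit linear operator on the round sphere. A single estimate for the second variation shows that this iteration contracts. The same estimate gives uniqueness, the spectrum of the leaves, and the foliation property.
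\end{abstract}
\maketitle

\section*{Introduction}
Spheres of constant mean curvature (CMC) provide a canonical radial coordinate near the infinity of an isolated gravitating system. Huisken-Yau constructed a foliation by such spheres in three-dimensional manifolds asymptotic to the spatial Schwarzschild solution of positive mass \cite{HY96}, and Ye gave a construction by a perturbation argument \cite{Ye96}. Metzger reduced the decay assumptions to two derivatives \cite{Met07}. Huang replaced the Schwarzschild asymptotics by asymptotic flatness together with the Regge-Teitelboim parity conditions \cite{Hua10}. Finally, Nerz removed all symmetry assumptions \cite{Ner15}: it suffices that the manifold is asymptotically flat of order $\frac12+\ve$, that its scalar curvature decays with order $3+\ve$, and that its mass $m$ is not zero. A recent survey is \cite{CM26}.

We know of three constructions in this range of decay. Nerz deforms the metric to the Schwarzschild metric and applies a method of continuity. Along the deformation, he needs a bootstrap argument based on the Simons identity, a spectral analysis of the Laplacian of the leaves, and a differential inequality for their centers. Eichmair-Koerber found a much shorter proof by Lyapunov-Schmidt reduction, valid in all dimensions \cite{EK24}. They first solve the equation modulo translations for every radius and center, and then expand the area of the resulting surfaces to second order in the center. For stability and the foliation property, they estimate the derivatives of this auxiliary family with respect to center and radius, which requires decay of three derivatives of the metric. Sinestrari-Tenan obtain the leaves from the volume preserving mean curvature flow if the mass is positive and a weak parity condition holds \cite{ST25}.

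\smallskip
In this paper, we prove Nerz's theorems on existence, stability, and uniqueness (Theorems \ref{thm:ex}, \ref{thm:st}, and \ref{thm:un}) by one application of Banach's fixed point theorem. We need no auxiliary family of solutions, no deformation of the metric, and no curvature bootstrap. As in Nerz's definition of asymptotic flatness, second derivatives of the metric are controlled only through the Ricci curvature.

The argument is as follows. We rescale so that the leaf in question has mean curvature $2$, and we describe a nearly round surface by a function $w$ on $\Sp$. The linear part of $w$ translates the unit sphere, and the rest of $w$ deforms it radially. Let $F(w)$ be the area minus twice the enclosed volume. We show that, on a convex set of such functions, the Hessian of $F$ equals
\[ L_0=-\Delta_{\Sp}-2+\frac{6m}\sigma\cdot(\text{projection onto the linear functions}) \]
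up to a \emph{relative} error of order $\sigma^{-\ve}$, where $\sigma$ is the scale. Therefore $w\mapsto w-L_0^{-1}F'(w)$ is a contraction, and its fixed point is the leaf.

\smallskip
Several ingredients are known. Graphs over translated spheres are used in \cite{Ye96,Hua10,BE14,EK24}. Eichmair-Koerber showed that the Hessian of their reduced area function is asymptotically a multiple of the mass, and their proof is the closest to ours. The use of the Bochner formula for the three small eigenvalues of a CMC-leaf is due to Huang and Nerz \cite{Hua10}, \cite[Lemma~2.5]{Ner15}. The fluxes of the Einstein tensor in Appendix~\ref{app} are those of \cite[App.~A]{Ner15} and \cite{MT16,Her16}. Bounding an iteration in a strong norm while contracting in a weak one is a standard device.

The point which seems to be new is a cancellation. On a surface which is not CMC, the Bochner argument leaves terms involving the oscillation of the mean curvature, and these can dominate the mass term; compare \cite[Sect.~3]{ST25}. In the Hessian of $F$, they cancel against the terms in the second variation which vanish at critical points (Proposition~\ref{prop:var}). The Hessian estimate therefore holds on a whole convex set of surfaces, which makes a preliminary reduction unnecessary.

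We do not treat the separate results on the center of mass and on alternative decay assumptions in \cite[Sect.~4,~5]{Ner15}, nor the global uniqueness theorems of \cite{EK24}.

\section*{Structure of the paper}
Section~\ref{sec:not} fixes the assumptions and lists the classical identities that we need. Section~\ref{sec:est} contains the estimates for nearly round surfaces. The three theorems are stated and proven in Section~\ref{sec:ex}. Appendix~\ref{app} evaluates three fluxes of the Einstein tensor.

\section{Assumptions and notation}\label{sec:not}
Quantities of the ambient manifold $(\oM,\og)$ carry a bar. In particular, $\oS$ is its scalar curvature and $\oG:=\oRic-\frac12\oS\,\og$ is its Einstein tensor. The Euclidean metric is $e=\langle\cdot,\cdot\rangle$. For a closed surface $\Sigma$, we write $g$, $\mu$, $K$, and $\nu$ for the induced metric, its measure, its Gau\ss\ curvature, and the outer unit normal. The second fundamental form $k:=\og(\overline\nabla\nu,\cdot)$ has trace $H$ and trace-free part $\ko$. Thus Euclidean spheres have \emph{positive} mean curvature, which is opposite to the convention of \cite{Ner15}.

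\begin{definition}[Asymptotic flatness and mass]\label{def:af}
Let $\ve>0$, and let $(\oM,\og)$ be a smooth three-dimensional Riemannian manifold with one end. Let $x$ be a chart of this end, mapping the complement of a compact set onto $\R^3\setminus\overline{B_1(0)}$. We call $(\oM,\og,x)$ \emph{$C^2_{\frac12+\ve}$-asymptotically flat} if, for a constant $\oc$,
\begin{equation}\label{eq:af}
 |\og_{ij}-e_{ij}|+|x|\,|\oGam_{ij}^l|+|x|^2\,|\oRic_{ij}|+|x|^{\frac52}\,|\oS|\le\oc\,|x|^{-\frac12-\ve}.
\end{equation}
Its \emph{mass} is
\begin{equation}\label{eq:mass}
 m:=-\lim_{R\to\infty}\frac R{8\pi}\int_{\{|x|=R\}}\oG(\nu,\nu)\dmu .
\end{equation}
\end{definition}
These are the definitions used in \cite{Ner15}. The limit exists by Appendix~\ref{app}; see \cite{MT16,Her16} for its agreement with the ADM-mass. It vanishes if $\ve>\frac12$. As we always assume $m\neq0$, we have $\ve\le\frac12$.

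Uniqueness will hold in the class introduced in \cite[Def.~2.3]{Ner15}.
\begin{definition}[Asymptotically concentric surfaces]
Let $c_0\in[0,1)$, $c_1\ge0$, and $\eta>0$. Let $\Sigma$ be a closed connected surface of genus $\mathfrak g$ in the chart, with area $4\pi r^2$ and Euclidean center $z:=\int x\dmu^e/\int\dd\mu^e$. We write $\Sigma\in\mathcal A^{\ve,\eta}_r(c_0,c_1)$ if
\begin{equation}\label{eq:class}
 |z|\le c_0r+c_1r^{1-\eta},\quad r^{4+\eta}\le\min_\Sigma|x|^{5+2\ve},\quad \int H^2\dmu-16\pi(1-\mathfrak g)\le c_1r^{-\eta}.
\end{equation}
\end{definition}

\begin{definition}[Stability operator]
The \emph{stability operator} of $\Sigma$ and its bilinear form are
\[ Lf:=-\Delta f-\big(|k|^2+\oRic(\nu,\nu)\big)f,\qquad Q(f,f'):=\int f'\,Lf\dmu. \]
A CMC-surface is \emph{stable} if $Q(f,f)\ge0$ for all $f$ with $\int f\dmu=0$.
\end{definition}

We use the equations of Gau\ss\ and Codazzi and the integrated Bochner formula:
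\begin{gather}
 K=\det k-\oG(\nu,\nu),\qquad \dv\ko=\tfrac12\dd H+\oG(\nu,\cdot)|_{T\Sigma},\label{eq:gc}\\
 \int K\,|\nabla f|^2\dmu=\int(\Delta f)^2-|\nabla^2f|^2\dmu.\label{eq:bochner}
\end{gather}
If $\Sigma$ moves with velocity $f\nu+T$, where $T$ is tangential, then
\begin{equation}\label{eq:evol}
 \partial_tH=Lf+T(H),\qquad\partial_t\dd\mu=(Hf+\dv T)\dmu,\qquad\overline\nabla_t\nu=k(T)-\nabla f.
\end{equation}
The function $f$ is called the \emph{lapse function} of the motion.

\section{Estimates for nearly round surfaces}\label{sec:est}
In this section, $(\oM,\og,x)$ is $C^2_{\frac12+\ve}$-asymptotically flat with $m\ne0$, the number $\theta\in[\frac12,1)$ is fixed, and $\sigma$ is large. All constants, including the lower bound for $\sigma$, depend only on $|m|$, $\ve$, $\oc$, and $\theta$.

We \emph{rescale}: we replace $\og_{ij}(x)$ by $\og_{ij}(\sigma x)$, keep the name $\og$, and look for surfaces with $H\equiv2$. The letter $m$ still denotes the original mass. With
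\[ \delta:=\sigma^{-\frac12-\ve},\qquad\tau:=\sigma^{-1-\ve}, \]
assumption \eqref{eq:af} gives
\begin{equation}\label{eq:resc}
 |\og-e|+|\partial\og|+|\oRic|\le C\delta,\qquad|\oS|\le C\tau\qquad\text{on }\{|x|\ge\tfrac{1-\theta}2\}.
\end{equation}
Note that $\delta^2\le\tau\ll\sigma^{-1}\le\delta$. So a product of two errors of order $\delta$ is negligible compared with the mass term $m/\sigma$.

Let $\omega$, $\Omega$, $D$, $\Delta_0$, and $\dd\omega$ denote the position vector, metric, connection, Laplacian, and measure of the unit sphere $\Sp$. All function spaces refer to $(\Sp,\Omega)$. For $a\in\R^3$, we put $\phi_a:=\langle a,\omega\rangle$.

\begin{definition}[Model operator and energy norm]
Every $v\in L^2$ splits uniquely as $v=\phi_a+v^{\rm d}$, where $v^{\rm d}$ is orthogonal to all linear functions. Following \cite{Ner15}, we call $\phi_a$ the \emph{translational} and $v^{\rm d}$ the \emph{deformational part} of $v$. We set
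\[ L_0v:=-(\Delta_0+2)v+\frac{6m}\sigma\,\phi_a,\quad Q_0(v,v'):=\int v'L_0v\dom,\quad\|v\|_*^2:=\int v\,|L_0|v\dom. \]
\end{definition}
The operator $L_0$ is diagonal in spherical harmonics, with eigenvalues
\begin{equation}\label{eq:spec0}
 \lambda_0=-2,\qquad\lambda_1=\lambda_2=\lambda_3=\frac{6m}\sigma,\qquad4=\lambda_4\le\lambda_5\le\cdots,
\end{equation}
and $|L_0|$ is obtained by taking their absolute values. In particular, $L_0:W^{2,4}\to L^4$ is invertible, and
\begin{equation}\label{eq:norm}
 \|v\|_*=\sup_{\|v'\|_*=1}Q_0(v,v'),\qquad \frac{\|v\|_*}C\le\sigma^{-\frac12}|a|+\|v^{\rm d}\|_{H^1}\le C\|v\|_*.
\end{equation}

\begin{lemma}[Estimates in the energy norm]\label{lem:norm}
Let $\ell$ be a linear form and $E$ a symmetric bilinear form on $H^1$.
\begin{enumerate}
\item[(i)] If $|\ell(v)|\le C\delta\|v\|_{H^1}$ and $|\ell(\phi_a)|\le C\tau|a|$ for all $v$ and $a$, then $|\ell(v)|\le C'\delta\|v\|_*$.
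\item[(ii)] If $|E(v,v)|\le C\delta\|v\|_{H^1}^2$ and $|E(\phi_a,\phi_a)|\le C\tau|a|^2$ for all $v$ and $a$, then $|E(v,v')|\le C'\sigma^{-\ve}\|v\|_*\|v'\|_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Insert $v=\phi_a+v^{\rm d}$, polarize, and use \eqref{eq:norm} together with $\tau\sigma^{\frac12}=\delta$ and $\tau\sigma=\delta\sigma^{\frac12}=\sigma^{-\ve}$.
\end{proof}

From now on, we write $w=\phi_\xi+u$ with $u=w^{\rm d}$. If $w\in W^{2,4}$, $|\xi|\le\theta$, and $\|u\|_{C^1}<\frac{1-\theta}2$, then
\[ X_w:=\xi+(1+u)\,\omega \]
parametrizes a surface $\Sigma_w$ which encloses the sphere $\{|x|=\frac{1-\theta}2\}$. We identify $\Sigma_w$ with $\Sp$ by $X_w$. Let $F(w)$ be the area of $\Sigma_w$ minus twice the volume between that sphere and $\Sigma_w$. This is a smooth function of $w$.

The map $w\mapsto X_w$ is affine. A variation $v=\phi_a+v^{\rm d}$ of $w$ moves the surface with velocity $V:=a+v^{\rm d}\omega$, so
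\begin{equation}\label{eq:first}
 F'(w)v=\int(H-2)f_v\dmu,\qquad f_v:=\og(V,\nu).
\end{equation}
We identify $F'(w)$ with the $L^4$-function representing it with respect to $\dd\omega$, and we define the \emph{Newton map}
\[ \T w:=w-L_0^{-1}F'(w). \]

\begin{lemma}[The deformational part of the Newton map]\label{lem:graph}
There are constants $s_0\in(0,\frac{1-\theta}2)$ and $\Lambda$ with the following property. Call $w\in W^{2,4}$ \emph{admissible} if $|\xi|\le\theta$ and $\|u\|_{C^1}\le s_0$. Then every admissible $w$ satisfies
\[ \|(\T w)^{\rm d}\|_{W^{2,4}}\le\tfrac14\Lambda\delta+\tfrac12\|u\|_{W^{2,4}}. \]
\end{lemma}
\begin{proof}
Put $s:=\|u\|_{C^1}$ and $\mathcal E:=\delta+(\delta+s)(|u|+|Du|+|D^2u|)$. We have
\begin{gather*}
 k_{IJ}=-\og\big(D^2_{IJ}X_w+\oGam(\partial_IX_w,\partial_JX_w),\nu\big),\\
 D^2_{IJ}X_w=\big(D^2_{IJ}u-(1+u)\Omega_{IJ}\big)\omega+\partial_Iu\,\partial_J\omega+\partial_Ju\,\partial_I\omega.
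\end{gather*}
With \eqref{eq:resc}, this gives the pointwise expansions
\begin{equation}\label{eq:exp}
 g=(1+u)^2\Omega+\dd u\otimes\dd u+O(\delta),\qquad k=(1+u)\Omega-D^2u+O(\mathcal E).
\end{equation}
Hence $H-2=-(\Delta_0+2)u+O(\mathcal E)$. By \eqref{eq:first}, the deformational part of $F'(w)$ is that of $(H-2)J$, where $J:=\og(\omega,\nu)\,\dd\mu/\dd\omega=1+O(\delta+s)$. Therefore
\[ (\T w)^{\rm d}=(\Delta_0+2)^{-1}\big[(H-2)J+(\Delta_0+2)u\big]^{\rm d}, \]
and the bracket is $O(\mathcal E)$. By the $L^4$-estimate for $\Delta_0+2$, the $W^{2,4}$-norm of the right-hand side is at most $C\delta+C(\delta+s)\|u\|_{W^{2,4}}$. Take $\Lambda:=4C$ and $s_0$ small.
\end{proof}

We will iterate $\T$ on the convex set
\[ \K:=\{w\in W^{2,4}:\ |\xi|\le\theta,\ \|u\|_{W^{2,4}}\le\Lambda\delta\}. \]
Its elements are admissible because $W^{2,4}\subset C^1$. Smooth functions are dense in $\K$, and all quantities estimated below are continuous in $w\in W^{2,4}$. So we may assume in the computations that $w$ is smooth.

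Let $w\in\K$. The functions $u$, $Du$, and $\og_{ij}\circ X_w-e_{ij}$ are $O(\delta)$ in $W^{1,4}\subset C^0$. Together with \eqref{eq:exp}, this implies
\begin{equation}\label{eq:round}
 g-\Omega,\ \ \nu-\omega=O(\delta)\ \text{ in }W^{1,4},\qquad k-g=O(\delta)\ \text{ in }L^4.
\end{equation}
For $\phi=\phi_a$ with $|a|=1$, we know $D\phi=a-\phi\,\omega$ and $D^2\phi=-\phi\,\Omega$. Hence
\begin{equation}\label{eq:phi}
 \nabla\phi=a-\phi\,\nu+O(\delta)\ \text{ in }C^0,\qquad\nabla^2\phi+\phi\,g=O(\delta)\ \text{ in }L^4.
\end{equation}
Finally, \eqref{eq:round}, H\"older's inequality, and the embeddings $H^1\subset L^4$ and $H^2\subset C^0$ give
\begin{gather}
 \|f_v-v\|_{H^1}\le C\delta\|v\|_{H^1},\label{eq:fv}\\
 |(Q-Q_0)(f,f')|\le C\delta\|f\|_{H^1}\|f'\|_{H^1},\qquad\|(L-L_0)f\|_{L^2}\le C\delta\|f\|_{H^2}.\label{eq:crude}
\end{gather}
These bounds suffice for deformational parts. For translations we need the precision $\tau$, which comes from the next lemma. Its second identity is an approximate form of the Kazdan-Warner identity \cite{KW74}.

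\begin{lemma}[Integrals of the Einstein tensor]\label{lem:int}
Let $w\in\K$, $P:=\oG(\nu,\nu)$, and $\phi=\phi_a$ with $|a|=1$. Then
\begin{gather}
 \int P\dmu=-\frac{8\pi m}\sigma+O(\tau),\label{eq:P}\\
 \int(H-2)\,\phi\dmu=\int P\phi\dmu+O(\tau).\label{eq:KW}
\end{gather}
If $w=0$, then both sides of \eqref{eq:KW} are $O(\tau)$.
\end{lemma}
\begin{proof}
Let $Y_a:=\langle a,x\rangle x-\frac12|x|^2a$. After rescaling, Proposition~\ref{prop:flux} says that the flux $\int\oG(Y,\nu)\dmu$ is $-8\pi m/\sigma+O(\tau)$ for $Y=x$, and that it is $O(\tau)$ for $Y=a$ and $Y=Y_a$. Changing $Y$ by $O(\delta)$ changes the flux only by $O(\delta^2)$. As $\nu=x-\xi+O(\delta)$, we obtain \eqref{eq:P}. If $w=0$, then $\phi\,\nu=Y_a+\frac12a+O(\delta)$ on $\Sigma_w$, so $\int P\phi\dmu=O(\tau)$.

For \eqref{eq:KW}, we test the Codazzi equation with $\nabla\phi$:
\[ -\int\langle\ko,\nabla^2\phi+\phi\,g\rangle\dmu=-\frac12\int(H-2)\,\Delta\phi\dmu+\int\oG(\nu,\nabla\phi)\dmu. \]
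By \eqref{eq:round} and \eqref{eq:phi}, the left-hand side is $O(\delta^2)$, and the right-hand side is
\[ \int(H-2)\,\phi-P\phi+\oG(\nu,a)\dmu+O(\delta^2). \]
The flux of $a$ is $O(\tau)$, and the claim follows.
\end{proof}

We now prove the main estimate. The surface $\Sigma_w$ is not assumed to be CMC.

\begin{proposition}[The second variation]\label{prop:var}
For all $w\in\K$ and $v,v'\in H^1$,
\begin{equation}\label{eq:hess}
 |F''(w)(v,v')-Q_0(v,v')|\le C\sigma^{-\ve}\|v\|_*\|v'\|_*.
\end{equation}
If $H\equiv2$ on $\Sigma_w$, the same holds with $Q$ in place of $F''(w)$.
\end{proposition}
\begin{proof}
Let $v$ be smooth, and split its velocity as $V=f\nu+T$ with $f=f_v$. Along $t\mapsto w+tv$, the points of the surface move on coordinate lines, so $\overline\nabla_tV=\oGam(V,V)$. By \eqref{eq:evol},
\[ \partial_tf=\og(\oGam(V,V),\nu)+k(T,T)-T(f). \]
We differentiate \eqref{eq:first} using \eqref{eq:evol} and integrate the term $fT(H)$ by parts. The result is
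\begin{equation}\label{eq:second}
\begin{gathered}
 F''(w)(v,v)=Q(f,f)+\mathcal R,\\
 \mathcal R:=\int(H-2)\big[Hf^2-2T(f)+k(T,T)+\og(\oGam(V,V),\nu)\big]\dmu.
\end{gathered}
\end{equation}
We have $\|H-2\|_{L^4}\le C\delta$, $\|k\|_{L^4}\le C$, and $\|V\|_{L^4}+\|f\|_{H^1}\le C\|v\|_{H^1}$. So H\"older's inequality gives $|\mathcal R|\le C\delta\|v\|_{H^1}^2$. With \eqref{eq:fv} and \eqref{eq:crude}, we get
\[ |F''(w)(v,v)-Q_0(v,v)|\le C\delta\|v\|_{H^1}^2. \]
By Lemma~\ref{lem:norm}(ii), it remains to consider $v=\phi=\phi_a$ with $|a|=1$, and to show that $F''(w)(\phi,\phi)$ equals $Q_0(\phi,\phi)=8\pi m/\sigma$ up to $O(\tau)$.

In this case $V=a$. Thus $f=\phi+O(\delta)$ in $W^{1,4}$ and $T=\nabla\phi+O(\delta)$ in $C^0$. Since $k=g+O(\delta)$ in $L^4$, we find
\begin{equation}\label{eq:R}
 \mathcal R=\int(H-2)\big(2\phi^2-|\nabla\phi|^2\big)\dmu+O(\delta^2).
\end{equation}
Moreover, $|Q(\phi,f')|\le C\delta\|f'\|_{H^1}$ for all $f'$, by \eqref{eq:crude} and $L_0\phi=\frac{6m}\sigma\phi$. Expanding $f=\phi+(f-\phi)$ therefore gives $Q(f,f)=Q(\phi,\phi)+O(\delta^2)$.

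To compute $Q(\phi,\phi)$, put $B:=\nabla^2\phi+\phi\,g$. Then
\[ (\Delta\phi)^2-|\nabla^2\phi|^2=-2\phi\,\Delta\phi-2\phi^2+(\tr B)^2-|B|^2. \]
So \eqref{eq:bochner} and \eqref{eq:phi} yield
\[ \int|\nabla\phi|^2-2\phi^2\dmu=\int(K-1)\,|\nabla\phi|^2\dmu+O(\delta^2). \]
We expand $\det k$ and $|k|^2$ around $k=g$ and use \eqref{eq:gc} and \eqref{eq:resc}. Up to errors of size $O(\tau)$ in $L^1$, this gives
\[ K-1=(H-2)-P,\qquad|k|^2+\oRic(\nu,\nu)=2+2(H-2)+P. \]
Consequently,
\begin{equation}\label{eq:Qphi}
 Q(\phi,\phi)=\int(H-2)\big(|\nabla\phi|^2-2\phi^2\big)\dmu-\int P\big(|\nabla\phi|^2+\phi^2\big)\dmu+O(\tau).
\end{equation}
The first integral cancels \eqref{eq:R}. As $|\nabla\phi|^2+\phi^2=1+O(\delta)$, we conclude from \eqref{eq:P} that $F''(w)(\phi,\phi)=8\pi m/\sigma+O(\tau)$. This proves \eqref{eq:hess}.

If $H\equiv2$, then \eqref{eq:Qphi} shows $Q(\phi,\phi)=8\pi m/\sigma+O(\tau)$. By \eqref{eq:crude}, Lemma~\ref{lem:norm}(ii) then applies to $Q-Q_0$ as well.
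\end{proof}

\section{Existence, stability, and uniqueness of the CMC-foliation}\label{sec:ex}
The following three results are \cite[Thms~3.1--3.3]{Ner15}. They refer to the original metric. In each of them, $(\oM,\og,x)$ is $C^2_{\frac12+\ve}$-asymptotically flat with $m\neq0$.

\begin{theorem}[Existence]\label{thm:ex}
There are a constant $\sigma_0=\sigma_0(|m|,\ve,\oc)$ and a diffeomorphism $\Phi$ from $(\sigma_0,\infty)\times\Sp$ onto the complement of a compact subset of $\oM$ such that ${}_\sigma\Sigma:=\Phi(\sigma,\Sp)$ has mean curvature $H\equiv2/\sigma$ for every $\sigma>\sigma_0$.
\end{theorem}

\begin{theorem}[Stability]\label{thm:st}
There is a constant $C=C(|m|,\ve,\oc)$ such that, for every $\sigma>\sigma_0$, the leaf ${}_\sigma\Sigma$ belongs to $\mathcal A^{\ve,\ve}_r(0,C)$ and the eigenvalues $\gamma_0\le\gamma_1\le\cdots$ of its stability operator satisfy
\[ \Big|\gamma_i-\frac{6m}{\sigma^3}\Big|\le\frac C{\sigma^{3+\ve}}\quad\text{for }i\in\{1,2,3\},\qquad|\gamma_j|\ge\frac3{2\sigma^2}\quad\text{for all other }j. \]
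The leaf is stable if and only if $m>0$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:un}
For $c_0\in[0,1)$, $c_1\ge0$, and $\eta>0$, there is a constant $r_0=r_0(|m|,\ve,\oc,c_0,c_1,\eta)$ with the following property. If $\Sigma\in\mathcal A^{\ve,\eta}_r(c_0,c_1)$ with $r>r_0$ has constant mean curvature $2/\sigma>0$, then $\sigma>\sigma_0$ and $\Sigma={}_\sigma\Sigma$.
\end{theorem}

\begin{remark}[The size of the surface]
In \cite[Thm~3.3]{Ner15}, the threshold is imposed on $\sigma$, and largeness of $r$ enters through \cite[Prop.~2.4]{Ner15}. We state the latter explicitly because it cannot be omitted. In a Schwarzschild manifold of large mass, the symmetric spheres just outside the horizon satisfy \eqref{eq:class} and have arbitrarily small mean curvature. For large $r$, we will see that $\sigma/r$ is close to $1$, so the two thresholds then agree.
\end{remark}

We return to the rescaled setting of Section~\ref{sec:est}. We first construct the leaves and then estimate their spectrum and their lapse function.

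\begin{proposition}[The leaves]\label{prop:leaf}
For large $\sigma$, there is exactly one admissible $w=w_\sigma$ such that $\Sigma_w$ has mean curvature $H\equiv2$. It is smooth and satisfies
\begin{equation}\label{eq:leaf}
 |\xi|\le C\sigma^{-\ve},\qquad\|u\|_{W^{2,4}}\le\Lambda\delta.
\end{equation}
\end{proposition}
\begin{proof}
For $w_0,w_1\in\K$ and $w_t:=w_0+t(w_1-w_0)$, we have
\[ Q_0(\T w_1-\T w_0,v)=\int_0^1\big(Q_0-F''(w_t)\big)(w_1-w_0,v)\,\dd t. \]
So \eqref{eq:norm} and Proposition~\ref{prop:var} give
\begin{equation}\label{eq:contr}
 \|\T w_1-\T w_0\|_*\le C\sigma^{-\ve}\|w_1-w_0\|_*.
\end{equation}

Next, we show that $\T$ maps $\K$ into itself. By \eqref{eq:first}, \eqref{eq:round}, \eqref{eq:fv}, and the last statement of Lemma~\ref{lem:int}, the form $F'(0)$ satisfies the assumptions of Lemma~\ref{lem:norm}(i). Hence $\|\T0\|_*\le C\delta$. Every $w\in\K$ has $\|w\|_*\le C\sigma^{-\frac12}$, so \eqref{eq:contr} implies $\|\T w\|_*\le C\delta$. By \eqref{eq:norm}, the translational part of $\T w$ is $\phi_a$ with $|a|\le C\sigma^{-\ve}\le\theta$. Lemma~\ref{lem:graph} bounds its deformational part by $\frac34\Lambda\delta$. Thus $\T w\in\K$.

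The set $\K$ is weakly compact in $W^{2,4}$ and hence complete for $\|\cdot\|_*$. By Banach's theorem, $\T$ has exactly one fixed point $w\in\K$, and the above bounds give \eqref{eq:leaf}. By \eqref{eq:fv}, the map $v\mapsto f_v$ is an isomorphism of $H^1$. So $F'(w)=0$ means $H\equiv2$. This is a quasilinear elliptic equation for $u\in W^{2,4}\subset C^{1,\frac12}$, and thus $u$ is smooth.

Conversely, an admissible $w$ with $H\equiv2$ satisfies $\T w=w$. Lemma~\ref{lem:graph} then gives $\|u\|_{W^{2,4}}\le\frac12\Lambda\delta$. So $w$ lies in $\K$ and is the fixed point found above.
\end{proof}

We define ${}_\sigma\Sigma:=\sigma\,\Sigma_{w_\sigma}$, using $\theta=\frac12$. By \eqref{eq:leaf}, this $w_\sigma$ is admissible for any other $\theta$ once $\sigma$ is large. Thus every $\theta$ eventually gives the same surfaces.

\begin{lemma}[Spectrum and lapse function]\label{lem:lapse}
The $j$-th eigenvalue of $L$ on $\Sigma_{w_\sigma}$ is $\lambda_j(1+O(\sigma^{-\ve}))$, uniformly in $j$, with $\lambda_j$ as in \eqref{eq:spec0}. In particular, $L$ is invertible. The solution $N$ of $LN=-2$ satisfies $\|N-1\|_{C^0}\le C\sigma^{-\ve}$.
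\end{lemma}
\begin{proof}
By Proposition~\ref{prop:var}, $Q$ lies between the forms $Q_0\pm C\sigma^{-\ve}\|\cdot\|_*^2$. Their eigenvalues with respect to $\dd\omega$ are $\lambda_j\pm C\sigma^{-\ve}|\lambda_j|$. As $\dd\mu=(1+O(\delta))\dom$, the first claim follows from the min-max principle.

The function $y:=N-1$ solves $Ly=q$ with $q:=|\ko|^2+\oRic(\nu,\nu)$. We have $\|q\|_{L^2}\le C\delta$. Since $q=P+O(\tau)$ in $L^1$ and $H\equiv2$, identity \eqref{eq:KW} gives $|\int q\,\phi_a\dmu|\le C\tau|a|$. So $|Q(y,v)|\le C\delta\|v\|_*$ by Lemma~\ref{lem:norm}(i). Now \eqref{eq:norm} and Proposition~\ref{prop:var} give
\[ \|y\|_*\le C\delta+C\sigma^{-\ve}\|y\|_*. \]
Hence $\|y\|_*\le C\delta$ and $\|y\|_{L^2}\le C\sigma^{\frac12}\delta=C\sigma^{-\ve}$. Finally, \eqref{eq:crude} implies
\[ \|y\|_{H^2}\le C\|L_0y\|_{L^2}+C\|y\|_{L^2}\le C\delta+C\delta\|y\|_{H^2}+C\sigma^{-\ve}. \]
We absorb the middle term and use $H^2\subset C^0$.
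\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The mean curvature of $\Sigma_w$ in the metric rescaled by $\sigma$ depends smoothly on $(\sigma,w)$, as a map $\R\times C^{j+2,\alpha}\to C^{j,\alpha}$ for every $j$. By \eqref{eq:evol}, its $w$-derivative at $w_\sigma$ is $v\mapsto Lf_v$. The map $v\mapsto f_v$ is injective by \eqref{eq:fv}, and it is multiplication by the positive function $\og(\omega,\nu)$ plus an operator of finite rank. So it is invertible, and so is $L$. The implicit function theorem continues $w_\sigma$ to a smooth local family of solutions. These are admissible, and hence they are the ones of Proposition~\ref{prop:leaf}. Thus ${}_\sigma\Sigma$ depends smoothly on $\sigma$.

Differentiating $H({}_\sigma\Sigma)=2/\sigma$ shows that the lapse function of this family solves $LN=-2/\sigma^2$ in the original metric, that is, $LN=-2$ after rescaling. By Lemma~\ref{lem:lapse}, it is positive.

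By \eqref{eq:leaf}, $\|X_{w_\sigma}-\omega\|_{C^1}\le C\sigma^{-\ve}$. So the leaves are radial graphs over the origin, ${}_\sigma\Sigma=\{\rho(\sigma,\omega)\,\omega:\omega\in\Sp\}$, where $\rho$ is smooth and $\rho/\sigma\to1$ uniformly. Their lapse function is $\partial_\sigma\rho\;\og(\omega,\nu)$, whence $\partial_\sigma\rho>0$. For large $\sigma_0$, the map $\Phi(\sigma,\omega):=\rho(\sigma,\omega)\,\omega$ is therefore a diffeomorphism from $(\sigma_0,\infty)\times\Sp$ onto the exterior of ${}_{\sigma_0}\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
By \eqref{eq:leaf} and \eqref{eq:round}, the leaf has $r=\sigma(1+O(\delta))$, $|z|\le C\sigma^{1-\ve}$, $\min|x|\ge\sigma/2$, and $\int H^2\dmu=16\pi+O(\delta)$. This gives \eqref{eq:class}. The estimates for the $\gamma_j$ are those of Lemma~\ref{lem:lapse}, divided by $\sigma^2$.

In particular, $Q$ is non-degenerate, with index $1$ if $m>0$ and index $4$ if $m<0$. After rescaling, $Q(N,f)=-2\int f\dmu$. So $Q(N,N)<0$, and the functions with mean value zero form the $Q$-orthogonal complement of $N$. On this space, $Q$ therefore has index $0$ if $m>0$ and index $3$ if $m<0$.
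\end{proof}

For Theorem~\ref{thm:un}, we only have to show that a concentric CMC-surface is an admissible graph. Like Nerz, we start from the following result of De\,Lellis-M\"uller \cite[Thm~1.1]{DLM05}, which has not been used so far.

\smallskip
\emph{Let $\Sigma\subset\R^3$ be a smooth closed connected surface with Euclidean area $4\pi$. If $\|\ko^e\|_{L^2(\Sigma)}$ is smaller than a universal constant, then $\Sigma$ is a sphere. Moreover, there are $p\in\R^3$ and a conformal parametrization $\psi:\Sp\to\Sigma$ with $\|\psi-p-\omega\|_{W^{2,2}}\le C\|\ko^e\|_{L^2(\Sigma)}$, where $C$ is universal.}
\smallskip

Here and below, the index $e$ marks Euclidean quantities.

\begin{proof}[Proof of Theorem~\ref{thm:un}]
We write $o(1)$ for quantities which tend to zero as $r\to\infty$, at a rate depending only on the constants in the theorem. We begin in the original metric.

The second inequality in \eqref{eq:class} reads $r^2(\min|x|)^{-\frac52-\ve}\le r^{-\eta/2}$. Hence $\min|x|\to\infty$ and $\int|\oG|+|\oGam|^2\dmu=o(1)$. The Gau\ss\ equation and the Gau\ss-Bonnet theorem give
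\begin{equation}\label{eq:gb}
 2\int|\ko|^2\dmu=\int H^2\dmu-16\pi(1-\mathfrak g)-4\int\oG(\nu,\nu)\dmu.
\end{equation}
By the third inequality in \eqref{eq:class}, it follows that $\int|\ko|^2\dmu=o(1)$ and $\int|k|^2\dmu\le C$. If $n$ is the Euclidean unit conormal, then $k^e=|n|_{\og}\,k+n\circ\oGam$ on $T\Sigma$. So
\begin{equation}\label{eq:comp}
 |k^e-k|\le C\big(|\og-e|\,|k|+|\oGam|\big),
\end{equation}
and $\|\ko^e\|_{L^2(\Sigma)}=o(1)$. By De\,Lellis-M\"uller's theorem, $\mathfrak g=0$. Now \eqref{eq:gb} shows $\int H^2\dmu=16\pi+o(1)$, that is, $r/\sigma=1+o(1)$.

We rescale by $\sigma$ and put $\theta:=\frac{1+c_0}2$. The same theorem provides a conformal parametrization $\psi$ with $\|\psi-p-\omega\|_{W^{2,2}}=o(1)$. The rescaled center of $\Sigma$ is then $p+o(1)$, so $|p|\le c_0+o(1)$ by \eqref{eq:class}. As $W^{2,2}\subset C^0$, the surface lies in the region where \eqref{eq:resc} holds. Thus $|H^e|\le C+C\delta|k^e|$ by \eqref{eq:comp}. Since $\psi$ is conformal, we have $|k^e|\,|D\psi|^2\le C|D^2\psi|$ and
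\[ |\Delta_0\psi|=\tfrac12|H^e|\,|D\psi|^2\le C|D\psi|^2+C\delta|D^2\psi|. \]
The embedding $W^{2,2}\subset W^{1,8}$ and the $L^4$-estimate for $\Delta_0$ give $\|\psi\|_{W^{2,4}}\le C+C\delta\|\psi\|_{W^{2,4}}$. So $\psi$ is bounded in $W^{2,4}$. By interpolation, $\psi-p-\omega$ is $o(1)$ in $W^{2,3}\subset C^1$.

It remains to choose the center. Let $U\subset\R^3$ be the region bounded by $\Sigma$, and let $\xi$ be a maximum point of its Newtonian potential $\xi\mapsto\int_U|x-\xi|^{-1}\dd x$. This potential is uniformly $o(1)$-close to that of $B_1(p)$, which is radially strictly decreasing about $p$. Hence $\xi=p+o(1)$. Therefore $\Sigma=\{\xi+(1+u)\omega\}$ for a smooth $u$ with $\|u\|_{C^1}=o(1)$. The gradient of the potential vanishes at $\xi$, so
\[ 0=\int_U\frac{x-\xi}{|x-\xi|^3}\,\dd x=\int_{\Sp}(1+u)\,\omega\dom=\int_{\Sp}u\,\omega\dom. \]
This means $u=u^{\rm d}$. For large $r$, we conclude that $w:=\phi_\xi+u$ is admissible and $\Sigma=\Sigma_w$. By Proposition~\ref{prop:leaf}, $w=w_\sigma$.
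\end{proof}

\appendix
\section{Fluxes of the Einstein tensor and the mass}\label{app}
Here we work in the original metric. For $|a|=1$, the vector fields
\[ a,\qquad x,\qquad Y_a=\langle a,x\rangle x-\tfrac12|x|^2a \]
are Euclidean conformal Killing fields, homogeneous of degree $d=0$, $1$, and $2$. Rescaling by $\sigma$ as in Section~\ref{sec:est} multiplies the flux of such a field by $\sigma^{-d}$.

\begin{proposition}[Three fluxes]\label{prop:flux}
Let $(\oM,\og,x)$ be $C^2_{\frac12+\ve}$-asymptotically flat with $\ve\le\frac12$. Then the limit \eqref{eq:mass} exists. Let $\vartheta>0$, let $\sigma$ be large, and let $\Sigma\subset\{\vartheta\sigma\le|x|\le3\sigma\}$ be a closed connected $C^1$-surface enclosing the origin. For each of the three fields $Y$,
\[ \int_\Sigma\oG(Y,\nu)\dmu=O(\sigma^{d-1-\ve})+\begin{cases}-8\pi m&\text{if }d=1,\\0&\text{if }d\in\{0,2\},\end{cases} \]
with constants depending only on $\ve$, $\oc$, and $\vartheta$.
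\end{proposition}
\begin{proof}
We have $\mathcal L_Ye=\chi e$ with $\chi=O(|x|^{d-1})$, and hence $\mathcal L_Y\og=\chi\og+O(|x|^{d-\frac32-\ve})$. As $\oG$ is divergence-free with trace $-\frac12\oS$, assumption \eqref{eq:af} gives
\[ \overline{\dv}\big(\oG(Y,\cdot)\big)=\tfrac12\langle\oG,\mathcal L_Y\og\rangle_{\og}=-\tfrac14\chi\oS+O(|x|^{d-4-2\ve})=O(|x|^{d-4-\ve}). \]

For $d\le1$, this is integrable at infinity. By the divergence theorem, the fluxes through $\{|x|=R\}$ converge as $R\to\infty$, and the flux through $\Sigma$ differs from their limit by $O(\sigma^{d-1-\ve})$. For $d=0$, the limit is zero because $\oG=O(|x|^{-\frac52-\ve})$. For $d=1$, we have $x=R\nu+O(R^{\frac12-\ve})$ on $\{|x|=R\}$. So the flux equals $R\int\oG(\nu,\nu)\dmu+O(R^{-2\ve})$. Thus \eqref{eq:mass} exists, and the limit of the fluxes is $-8\pi m$.

For $d=2$, we instead integrate over the region between $\Sigma$ and a fixed coordinate sphere outside of which $|\og-e|\le\frac12$. This bounds the flux by $C+C\int_1^{3\sigma}R^{-\ve}\,\dd R\le C\sigma^{1-\ve}$.
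\end{proof}

\end{document}
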